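\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Hp{{\cal H}_{phys}}
\def\one{{\bf 1}}
\def\im{{\rm Im}\,}
\def\Ran{{\rm Ran}\,}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Clocks That Can Stop in Quantum Cosmology: An Exact Derivation of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marolf derived external time quantum mechanics from a Hamiltonian constraint containing a decoupled semiclassical clock, and found that the derivation fails for a proper time clock near a singularity. We give a derivation that holds there as well. The constraint is $vH_0+H_1$, where the clock rate $v>0$ need not commute with $H_1$ or be bounded away from zero. For an ideal clock mechanism, the equal time algebra and the Schr\"odinger equation are exact. For almost every value of the constraint, evolution is a contraction semigroup whose minimal unitary dilation is the physical Hilbert space. Dispersive clocks obey corresponding laws with explicit error bounds. In every diagonal class A Bianchi model with a massless scalar field, the semigroup exists, is unchanged by a large class of rescalings of the lapse, and is not unitary. In Bianchi I, the probability of reaching the singularity is an explicit Fermi function.
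\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to derive quantum mechanics in the time of an internal clock, in a regime where that clock may stop. Our starting point is the work of Marolf \cite{M}. He applied the almost local quantization of \cite{QORD} to a constraint $H_0+H_1$, with $H_0$ the energy of a clock, and obtained three structures: a law of evolution in the clock reading $\tau$, the usual equal time algebra, and a map from the physical Hilbert space $\Hp$ to Schr\"odinger wave functions. His derivation is for a decoupled clock, at leading WKB order.

A clock that measures the proper time of the metric is not decoupled. Its constraint has the form
\be\label{H}
H=v\,H_0+H_1 ,
\ee
where $v$ acts on the non-clock variables and vanishes with the spatial volume. In \cite{M}, $v$ is treated as an adiabatic factor, and this approximation is found to break down near a singularity. Translations of $\tau$ remain unitary on $\Hp$, but the algebra, the Schr\"odinger equation and the map on states are not obtained there.

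Later work has removed several of these restrictions. H\"ohn, Smith and Lock \cite{HSL} gave an exact treatment of noninteracting clocks, including dispersive ones. Interactions, and the nonunitarity they can produce, were studied in \cite{SA,Rij}. Chataignier and Smith \cite{CS}, building on \cite{Chat}, recently obtained unitary evolution for interacting clocks by means of a Faddeev--Popov operator. They assume that the gauge average of the clock reading is invertible. We will prove that this fails for a sharply read proper time clock in the Bianchi models below.

Two earlier works are closest to ours. Kami\'nski, Lewandowski and Paw{\l}owski \cite{KLP} studied \eqref{H} for a free clock with $v^{-1}$ unbounded. For one gravitational variable, and under assumptions on the eigenfunctions, they found that $\Hp$ is an integral over the self-adjoint extensions of the deparametrized Hamiltonian, and that the relational observables mix these extensions. Gotay and Demaret \cite{GD} considered both unitary and contractive evolutions in dust time for the Friedmann models. In their approach, as in the unitary theories of \cite{GM}, the boundary condition at the singularity is an additional input.

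What is new here is a derivation for general $v$ and $H_1$, with no adiabatic or invertibility assumption, in which the group average itself supplies the boundary condition. Theorem \ref{T1} gives the three structures exactly for an ideal mechanism, and identifies what replaces unitarity. Theorem \ref{T2} extends them to dispersive clocks, and reproduces the formulas of \cite{M} when $v=1$. Theorem \ref{T3} applies the results to the class A Bianchi models, including the mixmaster model. The tools are standard ones from dilation and scattering theory \cite{SNF,LP,RS}.

Section \ref{prelim} reviews the formalism and section \ref{clocks} constructs the physical states. Section \ref{time} derives the properties of time, and section \ref{bianchi} treats the cosmological models. Section \ref{diss} discusses the results and their limits. Two estimates are left to appendices.

\section{Preliminaries}
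\label{prelim}

We set $\hbar=1$. Hilbert spaces are separable, and inner products are antilinear in the first entry.

Let $H$ be a self-adjoint constraint on an auxiliary space ${\cal H}_{aux}$. We use the group averaging form of the construction in \cite{QORD,M}. The operators
\be
\eta_\epsilon=\int dt\,e^{-\epsilon|t|}e^{-iHt}
=-i\left[(H-i\epsilon)^{-1}-(H+i\epsilon)^{-1}\right]\ge0
\ee
regularize $2\pi\delta(H)$. A test vector $f$ defines a solution $\eta f=\lim_{\epsilon\downarrow0}\eta_\epsilon f$ of the constraint. The space $\Hp$ is the completion of the test vectors, modulo null vectors, in the inner product $\lim\la f,\eta_\epsilon f'\ra$. The observable $\Omega=\int dt\,e^{iHt}\omega e^{-iHt}$ acts on $\Hp$ through
\be\label{Om}
\la f,\Omega f'\ra_{phys}=\la\eta f,\omega\,\eta f'\ra_{aux}.
\ee

We need two standard facts.

\emph{Hille--Yosida} \cite{EN}. Suppose that bounded operators $G(z)$, $\im z>0$, have dense range, satisfy $\|G(z)\|\le1/\im z$, and obey the resolvent identity
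\be\label{res}
G(z)-G(z')=(z-z')G(z)G(z').
\ee
Then there is a strongly continuous contraction semigroup $S(\tau)=e^{-iL\tau}$, $\tau\ge0$, with
\be\label{lap}
G(z)=(L-z)^{-1}=i\int_0^\infty d\tau\,e^{iz\tau}S(\tau).
\ee

\emph{Fatou} (\cite{SNF}, Ch.~V). A bounded analytic operator-valued function $F$ on the upper half plane has a strong limit $\lim_{\epsilon\downarrow0}F(\lambda+i\epsilon)$ for almost every real $\lambda$.

Finally, a unitary group on a space ${\cal K}$ is a \emph{minimal unitary dilation} of $S$ if its compression to a subspace equals $S(\tau)$ for $\tau\ge0$, and the translates of that subspace span ${\cal K}$.

\section{The Clocks and Their States}
\label{clocks}

\subsection{Clocks That Can Stop}

Let $H_1$ be self-adjoint on ${\cal H}_1$, and let $v$ be bounded, positive and injective there. Let ${\cal D}$ consist of those $h\in D(v^{-1})$ for which
\be
Kh=v^{-1/2}H_1v^{-1/2}h
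\ee
is defined. Our only further assumption is that ${\cal D}$ is dense. This holds, for example, if $v$ is a smooth positive function and $H_1$ extends a differential operator on $C_c^\infty$. The symmetric operator $K$ is the Hamiltonian that one would obtain by dividing the constraint by $v$. It need not be essentially self-adjoint.

Until section \ref{disp} the clock mechanism is ideal. That is, ${\cal H}_{aux}=L^2({\mathbb R},dq;{\cal H}_1)$, the pointer $Q$ is multiplication by $q$, and $H_0=P=-i\partial_q$. The constraint is the direct integral of the self-adjoint operators $pv+H_1$. The pointer moves at the rate $i[H,Q]=v$, so it may come to rest at a finite reading.

Following \cite{M}, the value $A_\tau$ of an operator $A$ on ${\cal H}_1$ when the clock reads $\tau$ is obtained by weighting $A$ with $i[H,\theta(Q-\tau)]=v\,\delta(Q-\tau)$. We use \eqref{Om} with the ordering
\be\label{omega}
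\omega=v^{1/2}A\,v^{1/2}\,\delta(Q-\tau).
\ee
This differs from the anticommutator ordering of \cite{M} by a multiple of $[v^{1/2},[v^{1/2},A]]$. The difference vanishes for $A=\one$ and, when $v$ is a function of the coordinates, for all coordinates and momenta. As in \cite{M}, $\one_\tau$ is called the existence operator.

Our test vectors are $f=v^{1/2}g$ with $g\in L^1\cap L^2({\mathbb R};{\cal H}_1)$, and we write $[g]$ for the corresponding physical state. In the cosmological models they include all smooth functions of compact support.

\subsection{The Physical States}
\label{states}

For $\im\zeta>0$ and $\im z\ge0$, define
\be
G_\zeta(z)=v^{1/2}(H_1-zv-\zeta)^{-1}v^{1/2}.
\ee
The inverse exists because $H_1$ is perturbed by a bounded operator whose imaginary part is at most $-\im\zeta$. Setting $u=(H_1-zv-\zeta)^{-1}v^{1/2}h$, we have
\be\label{key}
\im\la h,G_\zeta(z)h\ra=\im z\,\|G_\zeta(z)h\|^2+\im\zeta\,\|u\|^2 .
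\ee
Hence $\|G_\zeta(z)\|\le1/\im z$. The second resolvent identity gives \eqref{res} in the variable $z$. For $h\in{\cal D}$, direct substitution gives
\be\label{left}
G_\zeta(z)(K-\zeta v^{-1}-z)h=h=G_\zeta(z)^*(K-\bar\zeta v^{-1}-\bar z)h ,
\ee
so the range is dense.

By Hille--Yosida, $G_{i\epsilon}(z)$ is therefore the resolvent of the generator $L_\epsilon$ of a contraction semigroup $S_\epsilon$. By \eqref{left}, $L_\epsilon$ and $L_\epsilon^*$ act on ${\cal D}$ as $K-i\epsilon v^{-1}$ and $K+i\epsilon v^{-1}$. Since $\|u\|^2\ge\|G_\zeta(z)h\|^2/\|v\|$, equation \eqref{key} also gives $\|S_\epsilon(\tau)\|\le e^{-\epsilon\tau/\|v\|}$. Thus \eqref{lap} extends to real $z$.

Put $S_\epsilon(-\tau)=S_\epsilon(\tau)^*$. In the Fourier representation, $v^{1/2}\eta_\epsilon v^{1/2}$ is multiplication by
\[
-iG_{i\epsilon}(-p)+iG_{i\epsilon}(-p)^*=\int_{-\infty}^\infty d\tau\,e^{-ip\tau}S_\epsilon(\tau).
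\]
It follows that
\be\label{conv}
(v^{1/2}\eta_\epsilon v^{1/2}g)(\tau)=\int d\sigma\,S_\epsilon(\tau-\sigma)g(\sigma).
\ee
Moreover, for $h\in{\cal D}$, $h'\in{\cal H}_1$ and $\tau\neq0$,
\be\label{epsS}
i\frac{d}{d\tau}\la h,S_\epsilon(\tau)h'\ra
=\la(K+i\epsilon\,{\rm sgn}(\tau)\,v^{-1})h,S_\epsilon(\tau)h'\ra .
\ee

These matrix elements are uniformly bounded and equicontinuous as $\epsilon\to0$. By the Arzel\`a--Ascoli theorem, every sequence $\epsilon_n\to0$ has a subsequence along which $S_\epsilon(\tau)$ converges weakly for all $\tau$. Any limit $S(\tau)$ is a weakly continuous family of contractions with $S(0)=\one$. It is determined by its Laplace transform, and also by its integrals against test vectors. Consequently \emph{the group average converges if and only if $G_{i\epsilon}(z)$ converges weakly for all $\im z>0$}, and it always converges along some sequence.

Fix such a limit. By dominated convergence,
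\be\label{ip}
\la[g],[g']\ra_{phys}=\iint d\tau\,d\sigma\,\la g(\tau),S(\tau-\sigma)g'(\sigma)\ra .
\ee
In particular $\|[g]\|\le\|g\|_{L^1}$. Translations of $g$ therefore induce a strongly continuous unitary group on $\Hp$, whose generator we again call $P$.

If $\delta_n$ is an approximate delta function, \eqref{ip} shows that $[\delta_n(\cdot-\sigma)h]$ is a Cauchy sequence. Denote its limit by $R_\sigma^*h$. This defines maps $R_\tau:\Hp\to{\cal H}_1$ with
\be\label{RR}
R_\tau R_\sigma^*=S(\tau-\sigma),\qquad R_\tau=R_0e^{iP\tau},\qquad
[g]=\int d\sigma\,R_\sigma^*g(\sigma).
\ee
The ranges of the $R_\sigma^*$ thus span $\Hp$. By \eqref{conv}, $R_\tau[g]=(v^{1/2}\eta f)(\tau)$. So $R_\tau$ evaluates a solution of the constraint at the reading $\tau$ and multiplies it by $v^{1/2}$.

We call $H$ \emph{regular} if $G_{i\epsilon}(z)$ converges weakly and the limit obeys \eqref{res}.

\section{The Properties of Time}
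\label{time}

We first state the result for the ideal mechanism, and then derive it in the three stages used in \cite{M}.

\begin{theorem}\label{T1}
Let $v$ and $H_1$ be as in section \ref{clocks}. The first two statements hold for any limit of the group average.

(i) For all $\Psi\in\Hp$ and $h\in{\cal D}$,
\be\label{Sch}
i\frac{d}{d\tau}\la h,R_\tau\Psi\ra=\la Kh,R_\tau\Psi\ra .
\ee

(ii) For bounded $A$, $A_\tau=R_\tau^*AR_\tau$. The map $A\mapsto A_\tau$ is an injective $*$-homomorphism, and $\one_\tau$ is an orthogonal projection.

(iii) The constraint $H-\lambda$ is regular for almost every $\lambda\in{\mathbb R}$. If $K$ is essentially self-adjoint, $H$ is regular and $S(\tau)=e^{-i\bar K\tau}$.

(iv) If $H$ is regular, then $S(\tau)=e^{-iL\tau}$, $\tau\ge0$, is a contraction semigroup with $K\subset L$, and $e^{iP\tau}$ on $\Hp$ is its minimal unitary dilation. It is unitary if and only if $\one_\tau=\one$.

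(v) If $H$ is regular, then
\be\label{three}
\Pi^{past}_\tau+\one_\tau+\Pi^{future}_\tau=\one ,
\ee
where $\Pi_\tau^{past}$ projects onto $\bigcap_{\rho\ge\tau}\ker R_\rho$ and $\Pi_\tau^{future}$ onto $\bigcap_{\sigma\le\tau}\ker R_\sigma$.
\end{theorem}

\subsection{Evolution and Unitarity}

Integrate \eqref{epsS} over $\tau$ and let $\epsilon\to0$. This gives the integrated form of \eqref{Sch} for $\Psi=R_\sigma^*h'$. It extends to all $\Psi$ by linearity and density, and the continuity of $R_\tau\Psi$ then gives (i). Taking $\Psi\in D(P)$ and $\tau=0$, we also learn that
\be\label{PK}
R_0^*h\in D(P),\qquad PR_0^*h=-R_0^*Kh\qquad(h\in{\cal D}).
\ee

To prove (iii), note that $\zeta\mapsto G_\zeta(i)$ is analytic and bounded by $1$ in the upper half plane. By Fatou's theorem, $G_{\lambda+i\epsilon}(i)$ converges strongly for almost every $\lambda$. Strong convergence at a point $z_0$ implies strong convergence for $|z-z_0|<\im z_0$, because of the uniformly convergent series
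\[
G_\zeta(z)=\sum_{n\ge0}(z-z_0)^nG_\zeta(z_0)^{n+1}.
\]
A chain of such discs reaches every point of the half plane. Strong limits of uniformly bounded operators preserve \eqref{res}, so $H-\lambda$ is regular.

If $K$ is essentially self-adjoint, then $(K-z){\cal D}$ is dense. Equation \eqref{left} then shows that $G_{i\epsilon}(z)\to(\bar K-z)^{-1}$ strongly. This completes (iii).

Now let $H$ be regular, with limit $G(z)$. By \eqref{left}, $G(z)(K-z)h=h$ on ${\cal D}$. Hence $G(z)$ has dense range, and Hille--Yosida provides a contraction semigroup with generator $L\supset K$. This semigroup has the same Laplace transform as $S$, so it equals $S$. Since $R_0R_0^*=S(0)=\one$, the map $R_0^*$ embeds ${\cal H}_1$ isometrically in $\Hp$. Equation \eqref{RR} then says precisely that $e^{iP\tau}$ is the minimal unitary dilation.

If $\one_\tau=R_\tau^*R_\tau$ is the identity for one $\tau$, it is so for all $\tau$ by translation. Then every $R_\tau$ is unitary, and so is $S$. Conversely, if $R_\tau R_\sigma^*$ is unitary, the isometries $R_\tau^*$ and $R_\sigma^*$ have the same range. These ranges span $\Hp$, so a unitary $S$ forces $\one_\tau=\one$. This proves (iv).

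\subsection{The Equal Time Algebra}

Inserting \eqref{omega} in \eqref{Om} gives
\[
\la[g],A_\tau[g']\ra_{phys}=\la R_\tau[g],AR_\tau[g']\ra ,
\]
which is the formula $A_\tau=R_\tau^*AR_\tau$. Because $R_\tau R_\tau^*=\one$,
\be
A_\tau B_\tau=(AB)_\tau,\qquad (A_\tau)^*=(A^*)_\tau,\qquad R_\tau A_\tau R_\tau^*=A .
\ee
This proves (ii). Unbounded observables are carried over by their spectral projections. In particular, the canonical commutation relations hold exactly, in Weyl form, on the range of $\one_\tau$.

The essential point is the identity $S_\epsilon(0)=\one$, which survives the limit by equicontinuity. However singular $K$ is, loss of existence does not deform the algebra.

\subsection{The Map on States}

The Schr\"odinger state at time $\tau$ is $R_\tau\Psi$, and its squared norm is the probability $\la\Psi,\one_\tau\Psi\ra$ that the clock ever reads $\tau$. We now account for the remaining probability when $H$ is regular.

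Let ${\cal M}^\pm$ be the closed span of the ranges of $R_\rho^*$ with $\pm(\rho-\tau)\ge0$. Both spaces contain $\Ran\one_\tau$, and together they span $\Hp$. For $\sigma\le\tau\le\rho$, the semigroup law gives
\be
R_\rho(\one-\one_\tau)R_\sigma^*=S(\rho-\sigma)-S(\rho-\tau)S(\tau-\sigma)=0 .
\ee
It follows that $\Hp$ is the orthogonal sum of ${\cal M}^-\ominus\Ran\one_\tau$, $\Ran\one_\tau$ and ${\cal M}^+\ominus\Ran\one_\tau$. The first summand is therefore $({\cal M}^+)^\perp=\bigcap_{\rho\ge\tau}\ker R_\rho$, and the last is $({\cal M}^-)^\perp=\bigcap_{\sigma\le\tau}\ker R_\sigma$. This proves (v) and completes the proof of Theorem \ref{T1}.

The three terms in \eqref{three} describe a universe that has ended before $\tau$, exists at $\tau$, or begins after $\tau$. Applying $R_\tau$ to the decomposition at time $\sigma\le\tau$ gives the full law of evolution,
\be
R_\tau\Psi=S(\tau-\sigma)R_\sigma\Psi+R_\tau\Pi_\sigma^{future}\Psi .
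\ee
Also, $\Pi_\tau^{future}R_0^*=0$ for $\tau\ge0$. A universe known to be in the state $h$ at time $0$ has therefore ended by time $\tau$ with probability
\be\label{end}
\|\Pi_\tau^{past}R_0^*h\|^2=\la h,(\one-S(\tau)^*S(\tau))h\ra .
\ee

\subsection{Dispersive Clocks}
\label{disp}

We now take $H_0=P_p^2/2+V(Q_p)$ in \eqref{H}. Consider a branch of its continuous spectrum over an open interval $I$. By this we mean a reducing subspace $L^2(I,dE/2\pi)$ on which $H_0$ is multiplication by $E$. The Fourier transform $\hat\varphi(E)=\int dq\,e^{-iEq}\varphi(q)$ identifies this branch with the subspace $P\in I$ of the ideal mechanism, and the two constraints agree there.

We use test vectors $v^{1/2}(\varphi\otimes h)$ with $\hat\varphi\in C_c^\infty(I)$. By \eqref{RR}, their physical states are $\hat\varphi(P)R_0^*h$. These span the spectral subspace $\chi_I(P)\Hp$, which is thus the physical space of the dispersive clock.

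A reading of the pointer is a functional
\be
\ell_\tau\varphi=\int_I\frac{dE}{2\pi}\,u_\tau(E)\hat\varphi(E),
\ee
with $u_\tau$ bounded and continuous on $I$, and set to zero outside $I$. The choice in \cite{M} is $\ell_\tau=\la\tau|\sqrt{P_p}\,\theta(P_p)$. We define $\tilde A_\tau$ by replacing $\delta(Q-\tau)$ with $\ell_\tau^\dagger\ell_\tau$ in \eqref{omega}.

Suppose that $E>V(\tau)$ and
\be\label{WKB}
|u_\tau(E)-e^{i\Theta_\tau(E)}|\le\delta,\qquad
\partial_\tau\Theta_\tau(E)=\sqrt{2(E-V(\tau))},
\ee
for $E\in I$ and for $\tau$ in an interval of readings, with $\Theta$ real. This is a property of the \emph{isolated} clock. For a free particle it holds with $\delta=0$ and $I=(0,\infty)$. Appendix \ref{appA} proves it, with an explicit $\delta=O(\hbar)$, for a class of potentials.

\begin{theorem}\label{T2}
Let $H=vP+H_1$ be regular and assume \eqref{WKB}. Then $\tilde A_\tau=\tilde R_\tau^*A\tilde R_\tau$, where $\tilde R_\tau=R_0u_\tau(P)$. For $\sigma\le\tau$ in the interval of readings, the contractions
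\be\label{tS}
\tilde S(\tau,\sigma)=\exp\Big(i\int_\sigma^\tau dq\,\sqrt{-2L-2V(q)}\Big)
\ee
satisfy $\tilde S(\rho,\tau)\tilde S(\tau,\sigma)=\tilde S(\rho,\sigma)$, and
\begin{align}
\|(\tilde R_\tau\tilde R_\sigma^*-\tilde S(\tau,\sigma))h\|&\le e(h),\label{b1}\\
\|(\tilde A_\tau\tilde B_\tau-\widetilde{(AB)}_\tau)\Psi\|&\le(1+\delta)\|A\|\,e(B\tilde R_\tau\Psi).\label{b2}
\end{align}
Here $e(h)=(2\delta+\delta^2)\|h\|+\|\chi_{{\mathbb R}\setminus I}(P)R_0^*h\|$. If $I\supset(E_0-d,E_0+d)$ and $h\in D(K^n)$, the last term is at most $d^{-n}\|(K+E_0)^nh\|$.
\end{theorem}

To find $\tilde R_\tau$, let $\mu_\epsilon$ be the positive measure with $\int e^{iE\tau}d\mu_\epsilon=\la h,S_\epsilon(\tau)h\ra$. For $f=v^{1/2}(\varphi\otimes h)$, equation \eqref{conv} gives
\[
\la h,\ell_\tau v^{1/2}\eta_\epsilon f\ra=\int u_\tau\hat\varphi\,d\mu_\epsilon .
\]
By L\'evy's continuity theorem, $\mu_\epsilon$ converges weakly to the spectral measure of $P$ in the state $R_0^*h$. Polarization then gives $\ell_\tau v^{1/2}\eta f=R_0u_\tau(P)[\varphi\otimes h]$, which is the first claim.

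Next we specify the meaning of \eqref{tS}. For $m$ bounded and analytic in the upper half plane, and continuous up to the real axis, put $m(-L)=R_0m(P)R_0^*$. This is the Sz.-Nagy--Foias calculus \cite{SNF}. It is multiplicative on the functions $e^{iE\tau}$, $\tau\ge0$, by the semigroup law, and hence on Fourier transforms of $L^1(0,\infty)$ functions. A general $m$ is the bounded pointwise limit of the functions $m(E+i/n)(1-iE/n)^{-2}$, which are of that type by the Paley--Wiener theorem. So the calculus is multiplicative.

With the principal square root, the function
\[
m_{\tau\sigma}(E)=\exp\Big(i\int_\sigma^\tau dq\,\sqrt{2(E-V(q))}\Big)
\]
belongs to this class and has modulus at most $1$. We define $\tilde S(\tau,\sigma)=m_{\tau\sigma}(-L)$, and the composition law follows.

The operator in \eqref{b1} is $R_0(u_\tau\bar u_\sigma-m_{\tau\sigma})(P)R_0^*$. The function in parentheses has modulus at most $2\delta+\delta^2$ on $I$, and at most $1$ elsewhere. This proves \eqref{b1}. The operator in \eqref{b2} is $\tilde R_\tau^*A(\tilde R_\tau\tilde R_\tau^*-\one)B\tilde R_\tau$, so \eqref{b2} follows from \eqref{b1} with $\sigma=\tau$. Finally, \eqref{PK} gives $\|(P-E_0)^nR_0^*h\|=\|(K+E_0)^nh\|$, and Chebyshev's inequality completes the proof.

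For $v=1$ we have $L=H_1$, and \eqref{tS} is the evolution generated by Marolf's Hamiltonian $\sqrt{-2H_1-2V(\tau)}$. For general $v$, the errors involve only the WKB error of the isolated clock and the probability that its energy lies outside $I$. They do not grow as the singularity is approached.

\section{A Fleet of Clocks at the Singularity}
\label{bianchi}

\subsection{The Class A Models}

Consider a diagonal class A Bianchi model containing a comoving fleet of ideal proper time clocks \cite{M,BK} and a massless scalar field $\phi$. In Misner variables and suitable units, the constraint used in \cite{M} becomes
\be
C=e^{3\alpha}P+H_f+e^{4\alpha}U(\beta)+\kappa,\qquad
H_f=\tfrac12(\partial_\alpha^2-\partial_+^2-\partial_-^2),\qquad \kappa=\tfrac12p_\phi^2 .
\ee
We need only that $U$ is a finite real linear combination of exponentials $e^{l\cdot\beta}$ with $|l|\le8$. This covers types I, II, VI$_0$, VII$_0$, VIII and IX.

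The lapse in $C$ is unsuitable at large volume. Already for $U=0$ and $P>0$, the solutions decay like $e^{-3\alpha/4}$, so $C$ is not essentially self-adjoint (compare \cite{GM}). We therefore use
\be
H=w^{1/2}Cw^{1/2},\qquad w=(1+e^{3\alpha})^{-1},
\ee
which agrees asymptotically with $C$ near the singularity. This has the form \eqref{H} with
\be
v=1-w,\qquad H_1=H_g+\kappa w .
\ee
Here $H_g$ is any self-adjoint extension of $w^{1/2}(H_f+e^{4\alpha}U)w^{1/2}$ from $C_c^\infty({\mathbb R}^3)$. Such extensions exist because the operator is real.

\begin{theorem}\label{T3}
For every such model and every choice of $H_g$:

(i) $H$ is regular, so all of Theorem \ref{T1} applies.

(ii) Let $b(\alpha,\beta)$ be smooth, positive and bounded. If $b$ is bounded away from zero, the rescaled constraint $b^{1/2}Hb^{1/2}$ gives the same $S$, and hence the same $\Hp$ and $A_\tau$. If $H_g$ is essentially self-adjoint on $C_c^\infty$, this holds without the lower bound on $b$, for any self-adjoint extension of $b^{1/2}H_gb^{1/2}$.

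(iii) For almost every $p_\phi$, $S(\tau)$ is not an isometry for any $\tau>0$. In particular $\one_\tau\ne\one$.
\end{theorem}

For (i), we work at fixed $p_\phi$. Since $v+w=1$,
\be\label{shift}
H_1-zv-i\epsilon=H_g-(z+\kappa)v-(-\kappa+i\epsilon).
\ee
Thus $G_{i\epsilon}(z)=G^g_{-\kappa+i\epsilon}(z+\kappa)$, where $G^g$ is built from the pair $(v,H_g)$. In other words, $-\kappa$ plays the role of $\lambda$ in Theorem \ref{T1}(iii). The limit therefore exists strongly for almost every $p_\phi$. By dominated convergence it exists strongly on the direct integral over $p_\phi$, and this proves (i).

For (ii), let $H_g^b$ be the rescaled gravitational operator. In either case $H_g$ has a core ${\cal C}\subset D(b^{-1})$ on which $H_g^b\,b^{-1/2}=b^{1/2}H_g$: take $D(H_g)$ in the first case and $C_c^\infty$ in the second. Fix $\im z>0$, allow $\kappa$ to be complex with $\im\kappa\le0$, and put
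\be
X_\epsilon(\kappa)=b^{1/2}\big(H_g^b+b(\kappa w-zv)-i\epsilon\big)^{-1}b^{1/2}.
\ee
For real $\kappa$, $v^{1/2}X_\epsilon v^{1/2}$ is the operator $G_{i\epsilon}(z)$ of the rescaled constraint. As in \eqref{key},
\[
\im\la h,X_\epsilon h\ra\ge\im z\,\|v^{1/2}X_\epsilon h\|^2+|\im\kappa|\,\|w^{1/2}X_\epsilon h\|^2 .
\]
Hence $\|v^{1/2}X_\epsilon v^{1/2}\|\le1/\im z$. For $\im\kappa<0$ we also have $\|X_\epsilon\|\le1/\min(\im z,|\im\kappa|)$.

For $u\in{\cal C}$,
\[
X_\epsilon\,(H_g+\kappa w-zv-i\epsilon b^{-1})u=u .
\]
When $\im\kappa<0$, the operator $H_g+\kappa w-zv$ is boundedly invertible and maps ${\cal C}$ onto a dense set. So $X_\epsilon(\kappa)$ converges strongly to its inverse, which does not depend on $b$.

The functions $\kappa\mapsto\la h,v^{1/2}X_\epsilon(\kappa)v^{1/2}h'\ra$ are therefore uniformly bounded, analytic in the lower half plane, and pointwise convergent there to a limit independent of $b$. Poisson kernels span a dense subspace of $L^1({\mathbb R})$, so the boundary values converge when integrated against any $L^1$ function of $\kappa$. Matrix elements of $G_{i\epsilon}(z)$ between product vectors $h\otimes\varphi(p_\phi)$ are integrals of exactly this kind. Thus $G_{i\epsilon}(z)$ converges weakly to the same limit for all $b$, and (ii) follows from section \ref{states}.

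Statement (iii) is proved in appendix \ref{appB}.

\subsection{An Exact Law for Bianchi I}

For $U=0$ the semigroup can be computed, with or without the scalar field. Fix the conserved momenta and put
\be
\nu=\tfrac23(p_+^2+p_-^2+p_\phi^2)^{1/2}>0,\qquad x=\tfrac23e^{3\alpha/2}.
\ee
The solutions of $H_1u=0$ are $w^{-1/2}e^{\pm3i\nu\alpha/2}$, which are not square integrable at either end. By Weyl's criterion there is no choice of self-adjoint extension.

After the unitary change of variables to $L^2({\mathbb R}_+,dx)$, we have $v^{-1}=1+4/(9x^2)$ and
\be
K-i\epsilon v^{-1}=-\tfrac12{\cal B}_m-i\epsilon,\qquad
{\cal B}_m=-\partial_x^2+\frac{m^2-1/4}{x^2},\qquad
m^2=-\nu^2+\tfrac89i\epsilon .
\ee
Choose the root with ${\rm Re}\,m>0$, so that $m\to i\nu$ as $\epsilon\to0$.

We use the following results of \cite{BDG}, valid for ${\rm Re}\,m>-1$. The closed realization of ${\cal B}_m$ with behavior $x^{1/2+m}$ at zero has the resolvent kernel
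\[
({\cal B}_m+s^2)^{-1}(x,y)=\sqrt{xy}\,I_m(sx_<)K_m(sx_>),\qquad{\rm Re}\,s>0 .
\]
The Hankel transform ${\cal F}_m$, with kernel $\sqrt{xy}\,J_m(xy)$, is a bounded involution and satisfies ${\cal F}_m{\cal B}_m{\cal F}_m=x^2$. Finally, with $D=\frac12(xp_x+p_xx)$ and the unitary map $({\cal I}h)(x)=x^{-1}h(1/x)$,
\be
{\cal F}_m={\cal I}\,\Xi_m(D),\qquad
\Xi_m(s)=2^{is}\,\frac{\Gamma(\frac{m+1+is}2)}{\Gamma(\frac{m+1-is}2)} .
\ee

Vectors in the range of $G_{i\epsilon}(z)$ lie in $\Ran v^{1/2}$, so they are square integrable against $x^{-2}dx$ near zero. This excludes the behavior $x^{1/2-m}$. Hence $G_{i\epsilon}(z)=-2({\cal B}_m+2z+2i\epsilon)^{-1}$. The kernels converge locally uniformly and the operators are uniformly bounded, so they converge weakly. We conclude that $H$ is regular and
\be
L=-\tfrac12{\cal B}_{i\nu}.
\ee
Group averaging has selected the purely absorbing condition $h\sim x^{1/2+i\nu}$. The corresponding semigroup is the nonunitary evolution in an inverse square potential found by Nelson \cite{Nel} from the Feynman integral.

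Weber's integral gives the kernel
\[
e^{-t{\cal B}_m/2}(x,y)=t^{-1}\sqrt{xy}\,e^{-(x^2+y^2)/2t}I_m(xy/t),\qquad{\rm Re}\,t>0 .
\]
Letting $t\to-i\tau$ on compactly supported functions, we obtain
\be
S(\tau)=ie^{-\pi\nu/2}\,e^{-ix^2/2\tau}\,{\cal U}_\tau{\cal F}_{i\nu}\,e^{-ix^2/2\tau},
\ee
where $({\cal U}_\tau h)(x)=\tau^{-1/2}h(x/\tau)$ is unitary. The identity $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ gives
\[
1-e^{-\pi\nu}|\Xi_{i\nu}(s)|^2
=1-e^{-\pi\nu}\,\frac{\cosh\frac\pi2(s-\nu)}{\cosh\frac\pi2(s+\nu)}
=\frac{1-e^{-2\pi\nu}}{1+e^{-\pi(s+\nu)}} .
\]
Since $e^{ix^2/2\tau}De^{-ix^2/2\tau}=D-x^2/\tau$, the probability \eqref{end} of having reached the singularity by proper time $\tau$ is the expectation value of
\be\label{fermi}
\one-S(\tau)^*S(\tau)=\frac{1-e^{-2\pi\nu}}{1+\exp\big[\pi\,(x^2/\tau-D-\nu)\big]} .
\ee

This can be compared with the classical motion under $K=\frac12(\nu^2/x^2-p_x^2)$. In terms of the initial values,
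\[
x(\tau)^2=\frac{(x^2-D\tau)^2-\nu^2\tau^2}{x^2},
\]
so the volume has vanished by time $\tau$ exactly when $x^2/\tau-D-\nu\le0$. Equation \eqref{fermi} replaces this step function by a Fermi function of width $\hbar/\pi$. The universe survives with probability at least $e^{-2\pi\nu/\hbar}$, which is the reflection probability of the absorbing inverse square potential.

\section{Discussion}
\label{diss}

The breakdown found in \cite{M} is a real effect, but it concerns only conservation of existence. The equal time algebra, the Schr\"odinger equation and the map on states all survive. The mechanism is visible in $L_\epsilon$: the regulator of the lapse integral becomes an absorbing potential $-i\epsilon v^{-1}$, which keeps its effect as $\epsilon\to0$ where the clock stops. No direction of time is preferred, since $S$ propagates forward and $S^*$ backward.

The resulting nonunitarity cannot be removed by reweighting the conditional wave functions. By Theorem \ref{T3}(iii), there are nonzero physical states whose wave function vanishes identically at $Q=\tau$. The gauge average of $\delta(Q-\tau)$ annihilates these states, so the invertibility assumed in \cite{CS} fails. Equation \eqref{three} is what takes its place.

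The theorems also explain why the observables in \cite{KLP} are not confined to a single self-adjoint extension: the physical space is a dilation. That contractive evolutions can be written as averages over unitary ones was shown in \cite{PR}. Unitary bouncing theories \cite{GD,GM} remain consistent quantizations, but in Bianchi I they are not obtained from any of the lapses in Theorem \ref{T3}(ii). Such lapse independence is not automatic, as rescaling a constraint can change its quantization \cite{LM}.

Three limitations should be stated. First, for the vacuum mixmaster model we have not proved that the particular value $\lambda=0$ is regular. There we obtain Theorem \ref{T1}(i) and (ii) along a sequence of regulators, and the semigroup law for almost every $\lambda$. Second, outside Bianchi I we have not shown that $H_g$ is unique; our results hold for each choice. Third, we have not verified \eqref{WKB} for the bound pendulum with a counter used in \cite{M}.

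\appendix

\section{The WKB Error of an Isolated Clock}
\label{appA}

We derive \eqref{WKB} by a standard error estimate of Liouville--Green type \cite{Olv}. Let $V\in C^2$ be constant for $q\le q_0$, and let it either be constant for large $q$ or tend to $+\infty$. Suppose that $\inf I>\sup_{q\le\tau_*}V$, and write $k=\sqrt{2(E-V)}$.

Take the branch of scattering states incident from the left. These satisfy $\phi_E=k^{-1/2}(e^{ikq}+re^{-ikq})$ for $q\le q_0$, with $|r|\le1$. Put
\be
a_\pm=\tfrac12\big(k^{1/2}\phi_E\mp ik^{-1/2}\phi_E'\big),\qquad u_\tau(E)=a_+(\tau).
\ee
This reading quantizes $\frac12(|p|^{1/2}+p|p|^{-1/2})=\sqrt p\,\theta(p)$, the same classical function as in \cite{M}. For a free particle the two quantizations coincide.

Let $\Theta'=k$, with $\Theta=kq$ for $q\le q_0$. Define $\gamma=k'/2k$, $\mu=\gamma/2k$ and $b_\pm=e^{\mp i\Theta}a_\pm$. The Schr\"odinger equation becomes $b_\pm'=\gamma e^{\mp2i\Theta}b_\mp$, and therefore
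\be
\big(b_\pm\mp i\mu e^{\mp2i\Theta}b_\mp\big)'
=\mp i\big(\mu'e^{\mp2i\Theta}b_\mp+\mu\gamma\,b_\pm\big).
\ee
Set
\[
\varrho=\sup_{E\in I}\int_{q_0}^{\tau_*}dq\,(2|\mu'|+|\mu\gamma|),\qquad
M=\max_\pm\sup_{q\le\tau_*}|b_\pm| .
\]
Integrating from $q_0$, where $\mu=0$, gives $|b_\pm(\tau)-b_\pm(q_0)|\le M\varrho$. Since $b_+(q_0)=1$ and $|b_-(q_0)|\le1$, we have $M\le1+M\varrho$.

If $\varrho<1$, then \eqref{WKB} holds for all $\tau\le\tau_*$ with $\delta=\varrho/(1-\varrho)$. When units are restored, $\varrho$ is proportional to $\hbar$.

\section{Loss of Existence in the Bianchi Models}
\label{appB}

We prove Theorem \ref{T3}(iii). By \eqref{shift}, it suffices to show that the generator $L^g$ belonging to $(v,H_g-\lambda)$ is not symmetric for almost every $\lambda<0$. We use Cook's method \cite{RS} on wave packets that reach the singularity without meeting a potential wall.

Let $B=H_g-iv$, so that $T(t)=e^{-itB}$ is a contraction semigroup. Let ${\cal H}_\Gamma$ be the subspace of $L^2({\mathbb R}^3)$ with momenta in the cone $\Gamma=\{p_\alpha>2|p_\beta|\}$. On ${\cal H}_\Gamma$, the operator $H_f$ is absolutely continuous, with nonzero multiplicity at every negative value.

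Take $\xi$ with $\hat\xi\in C_c^\infty(\Gamma)$. Its velocities $(-p_\alpha,p_\beta)$ form a compact subset of the open cone $4\alpha+8|\beta|<0$. Choose $\chi\in C_c^\infty$, supported in this cone and equal to $1$ near that subset. For $t\geq1$ set
\be
\xi_t=\chi(\alpha/t,\beta/t)\,e^{-itH_f}\xi\in C_c^\infty,\qquad r_t=(\partial_t+iB^*)\xi_t .
\ee
By nonstationary phase, $e^{-itH_f}\xi$ and its derivatives are $O(t^{-N})$ in $L^2$, for every $N$, on the region where the cutoff differs from $1$. On the support of the cutoff, $4\alpha+8|\beta|\le-ct$ for some $c>0$. There $v$, $e^{4\alpha}U$ and the coefficients of $w^{1/2}H_fw^{1/2}-H_f$ are all exponentially small in $t$. Hence $\int_1^\infty dt\,\|r_t\|<\infty$ and $\|\xi_t-e^{-itH_f}\xi\|\to0$.

Since $\frac{d}{dt}T(t)^*\xi_t=T(t)^*r_t$, the limit
\be
W\xi=\lim_{t\to\infty}T(t)^*e^{-itH_f}\xi
\ee
exists and extends to a contraction on ${\cal H}_\Gamma$. It satisfies $T(s)^*W=We^{isH_f}$. Taking adjoints and Laplace transforms gives
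\be\label{inter}
W^*(B-\zeta)^{-1}=(H_f-\zeta)^{-1}W^*\qquad(\im\zeta>0).
\ee
We also have $We^{-isH_f}\xi=\xi_s+\int_0^\infty dt\,T(t)^*r_{t+s}$. It follows that
\be\label{iso}
\lim_{s\to\infty}\|We^{-isH_f}\xi\|=\|\xi\| ,
\ee
first for these $\xi$ and then, by density, on all of ${\cal H}_\Gamma$.

Let $\{g_n\}$ be dense in $L^2({\mathbb R}^3)$, and let $\rho_n$ be the spectral density of $H_f$ in the state $W^*v^{1/2}g_n$. Suppose that all the $\rho_n$ vanished on a set $N\subset(-\infty,0)$ of positive measure. Since $v^{1/2}$ has dense range, we would have $\chi_N(H_f)W^*=0$. Then $W$ would annihilate the nonzero invariant subspace $\chi_N(H_f){\cal H}_\Gamma$, contradicting \eqref{iso}. So for almost every $\lambda<0$ there is an $n$ with $\rho_n(\lambda)>0$.

Now put $z=i$ and $\zeta=\lambda+i\epsilon$ in \eqref{key}. Using \eqref{inter} and $\|W\|\le1$, we find
\be
\im\la g_n,G^g_\zeta(i)g_n\ra-\|G^g_\zeta(i)g_n\|^2
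=\epsilon\|(B-\zeta)^{-1}v^{1/2}g_n\|^2
\ge\epsilon\|(H_f-\zeta)^{-1}W^*v^{1/2}g_n\|^2 .
\ee
For almost every $\lambda$, the right side tends to $\pi\rho_n(\lambda)$ and $G^g_\zeta(i)$ converges strongly. The left side then tends to $-\im\la h,L^gh\ra$, where $h=(L^g-i)^{-1}g_n$. Therefore
\be
\frac{d}{d\tau}\|e^{-iL^g\tau}h\|^2\Big|_{\tau=0}=2\,\im\la h,L^gh\ra\le-2\pi\rho_n(\lambda)<0 .
\ee
The norm is nonincreasing in $\tau$, so $\|e^{-iL^g\tau}h\|<\|h\|$ for every $\tau>0$. By Theorem \ref{T1}(iv), $\one_\tau\ne\one$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{M} D. Marolf, Class. Quantum Grav. {\bf 12}, 2469 (1995), gr-qc/9412016.
\bibitem{QORD} D. Marolf, Class. Quantum Grav. {\bf 12}, 1199 (1995).
\bibitem{HSL} P. A. H\"ohn, A. R. H. Smith and M. P. E. Lock, Phys. Rev. D {\bf 104}, 066001 (2021); Front. Phys. {\bf 9}, 587083 (2021).
\bibitem{SA} A. R. H. Smith and M. Ahmadi, Quantum {\bf 3}, 160 (2019), arXiv:1712.00081.
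\bibitem{Rij} S. Rijavec, ``Conditions for unitarity in timeless quantum theory,'' arXiv:2504.01579.
\bibitem{CS} L. Chataignier and A. R. H. Smith, ``Interacting quantum reference frames,'' arXiv:2610.28732.
\bibitem{Chat} L. Chataignier, Phys. Rev. D {\bf 101}, 086001 (2020); {\bf 103}, 026013 (2021).
\bibitem{KLP} W. Kami\'nski, J. Lewandowski and T. Paw{\l}owski, Class. Quantum Grav. {\bf 26}, 245016 (2009), arXiv:0907.4322.
\bibitem{GD} M. J. Gotay and J. Demaret, Phys. Rev. D {\bf 28}, 2402 (1983).
\bibitem{GM} S. Gielen and L. Men\'endez-Pidal, Class. Quantum Grav. {\bf 37}, 205018 (2020); {\bf 39}, 075011 (2022).
\bibitem{SNF} B. Sz.-Nagy and C. Foias, {\it Harmonic Analysis of Operators on Hilbert Space} (North-Holland, 1970).
\bibitem{LP} P. D. Lax and R. S. Phillips, {\it Scattering Theory} (Academic Press, 1967).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vol. III (Academic Press, 1979).
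\bibitem{EN} K.-J. Engel and R. Nagel, {\it One-Parameter Semigroups for Linear Evolution Equations} (Springer, 2000), Secs. II.3 and III.4.
\bibitem{BK} J. D. Brown and K. V. Kucha\v r, Phys. Rev. D {\bf 51}, 5600 (1995).
\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, Ann. Henri Poincar\'e {\bf 12}, 547 (2011), arXiv:0911.5569; J. Derezi\'nski and S. Richard, {\it ibid.} {\bf 18}, 869 (2017), arXiv:1604.03340.
\bibitem{Nel} E. Nelson, J. Math. Phys. {\bf 5}, 332 (1964).
\bibitem{PR} C. Radin, J. Math. Phys. {\bf 16}, 544 (1975); R. T. Powers and C. Radin, J. Funct. Anal. {\bf 23}, 23 (1976).
\bibitem{LM} J. Louko and E. Mart\'inez-Pascual, ``Constraint rescaling in refined algebraic quantisation: momentum constraint,'' arXiv:1107.1092.
\bibitem{Olv} F. W. J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Ch. 6.
\end{thebibliography}

\end{document}
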